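\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{float}
\usepackage{tabularx,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\OPT}{OPT}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=4pt}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{A Simple $(2+\epsilon)$-Approximation Algorithm for\\
Minimum Spanning Tree Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In minimum spanning tree interdiction, an attacker spends a budget on
removing edges so that the lightest surviving spanning tree is as heavy
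as possible. Luo, Wang, Wang, and Yu recently obtained a deterministic
$(2+\epsilon)$-approximation in time $N^{O(1/\epsilon)}$ on inputs of
size $N$. We give a short proof of their theorem. The algorithm guesses
at most two cuts, enlarges their union greedily, and spends the rest of
the budget on one cyclic interval of a vertex order given by Kruskal's
algorithm. The proof uses no linear programming, forest packing, minimum
$k$-cut algorithm, or tree knapsack. Its only subroutines besides
Kruskal's algorithm are minimum cut and submodular function minimization.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The weight of a minimum spanning tree (MST) is the price of keeping a
network connected. MST interdiction measures how far an attacker with
limited resources can drive this price up.

The input is an undirected multigraph $G=(V,E)$ with weights $w_e\ge0$,
deletion costs $c_e\ge0$, and a budget $B\ge0$. These numbers are
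rational, and $N$ denotes the length of the input in bits. A deletion
$R\subseteq E$ is \emph{feasible} if its total cost $c(R)$ is at most
$B$. Its value $F(R)$ is the MST weight of $G-R$, or $+\infty$ if $G-R$
is disconnected. The largest value of a feasible deletion is $\OPT$, and
an $\alpha$-approximation must find one of value at least $\OPT/\alpha$.

The problem is NP-hard~\cite{LC93}. Frederickson and
Solis-Oba~\cite{FS99} gave a logarithmic approximation,
Zenklusen~\cite{Zen15} reached the factor $14$, and Linhares and
Swamy~\cite{LS17} reached $4$. Luo, Wang, Wang, and Yu~\cite{LWWY26}
then gave two algorithms with factor $2+\epsilon$. They also showed that
every constant factor below $2$ is NP-hard to achieve under the Small Set
Expansion Hypothesis.

\subsection{Our results}

We give a simpler proof of the main theorem of Luo et al.

\begin{theorem}[{\cite[Theorem~1.1]{LWWY26}}]
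\label{thm:main}
Fix $\epsilon>0$. A deterministic polynomial-time algorithm finds a
deletion $R$ with $c(R)\le B$ and $F(R)\ge\OPT/(2+\epsilon)$. When
$\epsilon\le1$, it takes $N^{O(1/\epsilon)}$ time.
\end{theorem}

The proof invokes no result of~\cite{LWWY26,LS17,Zen15}.
Table~\ref{tab:comparison} shows which steps it replaces or removes.

\begin{table}[ht]
\caption{The steps of the earlier proofs and of the present one.}
\label{tab:comparison}
\smallskip\small
\begin{tabularx}{\linewidth}{@{}lYY@{}}
\toprule
Step & Luo et al.~\cite{LWWY26} & This paper\\
\midrule
Enumeration
& Vertex partitions, via a forest-packing LP and minimum $k$-cuts
& Ordinary cuts, via backtracking stopped at a fixed count\\
\addlinespace
Initial deletion
& Branching with cheap completions and a reduced budget; or quotient
  trees and an exact routine for small graphs
& A union of two listed cuts\\
\addlinespace
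Nested deletions
& A Lagrangian LP and its extreme maximizers, in an auxiliary graph
& The last step of a greedy loop\\
\addlinespace
Rounding
& Iterative rounding of a tree-knapsack LP
& The best of $O(|V|^2)$ intervals\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Algorithm overview and main ideas}

The outer plan comes from the two-threshold algorithm of~\cite{LWWY26}.
When weights are capped at $t$, an initial deletion can be extended to
obtain half of the best possible gain, up to an additive loss of $t$.
If the initial deletion already forces two tree edges of weight at least
$t$, they pay for this loss. We carry out both parts of the plan
differently.

\paragraph{Guessing two cuts.}
Fix an optimal deletion $R^\star$ and an MST of $G-R^\star$. For a tree
edge of weight $x$, all edges lighter than $x$ in its fundamental cut lie
in $R^\star$. If $x>\OPT/k$, the edges lighter than $x$ have at most
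$(2|V|)^{2k}$ cuts of cost at most $B$, so we can guess this one. If
$x\le\OPT/k$, we need not guess it, because we can afford to lose $x$.
Thus we never have to cut an edge outside $R^\star$ in the initial
deletion, and no budget is wasted.

\paragraph{Rounding on a circle.}
A greedy loop grows the initial deletion to a feasible set $L$ whose next
enlargement $U$ exceeds the budget. The components that Kruskal's
algorithm forms in $G-U$ are all intervals of one vertex order. We place
the vertices on a circle in this order and delete the edges of
$U\setminus L$ at the vertices in a random arc, whose length is the unused
budget. Every component inside the arc is cut off. Linearity of
expectation then handles all weight levels at once.

\subsection{Related work}

Lemma~\ref{lem:extension} below is a form of the residual rounding bound
of Luo et al.~\cite[Lemma~2.4]{LWWY26}. Their bound compares with a
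Lagrangian relaxation, whereas we only need to compare with feasible
deletions. We also borrow their use of representative components to
count a gain, and the observation behind their second algorithm that
$k+1$ components at level $t$ certify a value of $kt$.

Zenklusen~\cite{Zen15} used supermodularity and the ratio of value to
cost to obtain nested deletions on the two sides of the budget. Our
greedy loop is another way to reach such a pair. Linhares and
Swamy~\cite{LS17} rounded between the two deletions by selecting
components from a laminar family, charging each edge to both ends. The
random arc replaces their tree-knapsack procedure. It is an averaging
argument in the spirit of shifting~\cite{HM85}, and we have not seen it
applied to this problem.

We list cuts by the branching method of Vazirani and
Yannakakis~\cite{VY92} and count them by the contraction argument of
Karger and Stein~\cite{KS96}. The degree estimate in that count is
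standard for $k$-cuts; see, for example,~\cite{GHLL20,LWWY26}. Both
arguments are short, and we include them.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} sets up the notation, treats cut
enumeration, and states the extension bound.
Section~\ref{sec:algorithm} gives the algorithm, derives
Theorem~\ref{thm:main}, and proves the extension bound.

\section{Preliminaries}
\label{sec:preliminaries}

Let $n=|V|$. We may assume that $n\ge2$ and that there are no loops.
Since $F$ is nondecreasing, edges of cost zero can be removed at the start
and added to the output. If a minimum cut then costs at most $B$, it is an
optimal answer. We therefore assume that all costs are positive and that
no feasible deletion disconnects $G$. In particular, $\OPT$ is finite and
$E$ is infeasible. After clearing denominators, all weights and costs are
integers. Put $\mathcal W=\{0\}\cup\{w_e:e\in E\}$.

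For $s\ge0$, let $G_{<s}$ be the spanning subgraph formed by the edges
lighter than $s$. Let $\delta_s(A)$ be the set of its edges with exactly
one end in $A\subseteq V$, and let $\kappa_s(R)$ be the number of
components of $G_{<s}-R$. This number is nondecreasing in $R$ and
nonincreasing in $s$. If $T$ is an MST of $G-R$, then its edges lighter
than $s$ form a maximal forest of $G_{<s}-R$, by the usual exchange
argument. Counting the other edges of $T$ and integrating gives
\begin{equation}
\label{eq:levels}
|\{e\in T:w_e\ge s\}|=\kappa_s(R)-1,
\qquad
F(R)=\int_0^\infty\bigl(\kappa_s(R)-1\bigr)\,ds.
\end{equation}
For $t\in\mathcal W$ and any $R\subseteq E$, feasible or not, define the
\emph{capped value}
\[
F_t(R)=\int_0^t\bigl(\kappa_s(R)-1\bigr)\,ds.
\]
The integrand changes only at edge weights, so $F_t(R)$ is an integer in
$[0,nt]$ that can be computed in polynomial time. The function $F_t$ is
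nondecreasing. It is also supermodular, because $\kappa_s(R)$ equals $n$
minus the graphic matroid rank of $G_{<s}-R$, and rank is submodular.

We use the following standard result~\cite{IFF01,Sch00}: given a value
oracle for a rational-valued submodular function, a minimizer can be found
deterministically in time polynomial in the size of the ground set and the
bit length of the values.

\subsection{Enumerating affordable cuts}

Call a set $A\subseteq V$ \emph{$t$-affordable} if $c(\delta_t(A))\le B$.

\begin{lemma}
\label{lem:cuts}
For $t\in\mathcal W$, the $t$-affordable sets can be listed
deterministically, without repetition, with polynomial delay. If $k$ is a
positive integer and $t>\OPT/k$, there are at most $(2n)^{2k}$ of them.
\end{lemma}

\begin{proof}
Decide for each vertex in turn whether it belongs to $A$. A partial
decision extends to a $t$-affordable set exactly when the accepted
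vertices can be separated from the rejected ones in $G_{<t}$ at cost at
most $B$. One minimum cut computation tests this. A depth-first search
that follows only extendable decisions has no dead ends, so it makes
$O(n)$ tests between outputs.

Now let $t>\OPT/k$. Every feasible $R$ has $\kappa_t(R)\le k$, since
otherwise~\eqref{eq:levels} gives $F(R)\ge kt>\OPT$. If $n\le2k$, the
claimed bound is at least $2^n$, so assume $n>2k$. Contract random edges
of $G_{<t}$, chosen with probability proportional to cost, discarding
loops, until $2k$ vertices remain.

Consider a stage with $r>2k$ vertices and total edge cost $Z$. The edges
at the $k$ vertices of smallest incident cost have total cost at most
$2kZ/r$. Deleting them from $G_{<t}$ leaves more than $k$ components, so
$B<2kZ/r$. In particular $Z>0$, and the process can continue. For a fixed
$t$-affordable set $A$, the next edge lies in $\delta_t(A)$ with
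probability at most $B/Z<2k/r$. Hence no edge of $\delta_t(A)$ is ever
contracted with probability at least
\[
\prod_{r=2k+1}^{n}\Bigl(1-\frac{2k}{r}\Bigr)
=\binom{n}{2k}^{-1}\ge n^{-2k}.
\]
In that event $A$ is a union of some of the $2k$ final vertices. Each
outcome has only $2^{2k}$ such unions, so there are at most $2^{2k}n^{2k}$
sets $A$.
\end{proof}

\subsection{Extending an initial deletion}

The second tool is proved in Section~\ref{subsec:extension}.

\begin{lemma}
\label{lem:extension}
Given $t\in\mathcal W$ and a feasible deletion $P$, a deterministic
polynomial-time procedure finds a feasible $R\supseteq P$ such that
\[
F_t(R)\ge\frac{F_t(P)+F_t(Q)}{2}-t
\qquad\text{for every feasible }Q\supseteq P.
\]
\end{lemma}

\section{The Two-Cut Algorithm}
\label{sec:algorithm}

\subsection{Algorithm}

Algorithm~\ref{alg:main} does not need to know which weights exceed
$\OPT/k$. It stops every list at the length allowed by
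Lemma~\ref{lem:cuts}, which leaves the lists for those weights complete.

\begin{algorithm}[H]
\caption{The two-cut algorithm}
\label{alg:main}
\begin{enumerate}
\item Set $k=2+\lceil4/\epsilon\rceil$ and $\mathcal C=\{\varnothing\}$.
\item For each $t\in\mathcal W$, list the $t$-affordable sets $A$ and add
each $\delta_t(A)$ to $\mathcal C$. Stop the list if it reaches
$(2n)^{2k}$ sets.
\item For each $t\in\mathcal W$ and each feasible union $P=C_1\cup C_2$
with $C_1,C_2\in\mathcal C$, compute a candidate $R$ by
Lemma~\ref{lem:extension}.
\item Output the candidate with the largest value $F(R)$.
\end{enumerate}
\end{algorithm}

\subsection{Approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All candidates are feasible. Since
$|\mathcal C|\le1+|\mathcal W|(2n)^{2k}$, the running time is $N^{O(k)}$,
which is $N^{O(1/\epsilon)}$ for $\epsilon\le1$. It remains to exhibit one
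good candidate.

\paragraph{The right guess.}
Let $R^\star$ be an optimal deletion and $T$ an MST of $G-R^\star$. Number
the edges of $T$ as $e_1,\dots,e_{n-1}$, with weights
$x_1\ge\dots\ge x_{n-1}$, and put $x_n=0$. Let $A_i$ be the vertex set of
one component of $T-e_i$. Then $\delta_{x_i}(A_i)\subseteq R^\star$,
because a surviving edge of this set could replace $e_i$ and give a
lighter tree. In particular, $A_i$ is $x_i$-affordable. Define
\[
j=\min\bigl\{2,\ |\{i:x_i>\OPT/k\}|\bigr\},
\qquad t=x_{j+1},
\qquad P=\bigcup_{i\le j}\delta_{x_i}(A_i)\subseteq R^\star.
\]
By Lemma~\ref{lem:cuts}, the $j$ cuts in this union belong to
$\mathcal C$. The algorithm therefore tries this $t$ and $P$. Let
$R\supseteq P$ be the resulting candidate.

\paragraph{The value of the candidate.}
For every $s\ge0$,
\begin{equation}
\label{eq:guess}
\kappa_s(P)-1\ge|\{i\le j:x_i\ge s\}|.
\end{equation}
Indeed, let $h$ be the right-hand side. No edge of $G_{<s}-P$ leaves any
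of $A_1,\dots,A_h$, and these sets separate every two of the $h+1$
components of $T-\{e_1,\dots,e_h\}$.

For $s\le t$, the right-hand side of~\eqref{eq:guess} is $j$. For $s>t$,
it is $\kappa_s(R^\star)-1$ by~\eqref{eq:levels}. Integrating over these
two ranges and using $R\supseteq P$, we obtain
\[
F_t(P)\ge jt,
\qquad
F(R)-F_t(R)\ge\OPT-F_t(R^\star).
\]
Lemma~\ref{lem:extension} with $Q=R^\star$, together with
$F_t(R^\star)\le\OPT$, now gives
\[
F(R)\ge\frac{jt+F_t(R^\star)}2-t+\OPT-F_t(R^\star)
\ge\frac{\OPT}{2}-\Bigl(1-\frac j2\Bigr)t.
\]
If $j=2$, the last term vanishes. If $j<2$, then $t\le\OPT/k$ by the
definition of $j$. In both cases
$F(R)\ge(1/2-1/k)\OPT\ge\OPT/(2+\epsilon)$.
\end{proof}

\subsection{Extension bound: Proof of Lemma~\ref{lem:extension}}
\label{subsec:extension}

For $L\subsetneq U\subseteq E$, define the \emph{density} of $U$ over $L$
by
\[
\rho(L,U)=\frac{F_t(U)-F_t(L)}{c(U\setminus L)}\ge0.
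\]
A \emph{cyclic interval} of a vertex order is a possibly empty set of
consecutive vertices, where the first vertex follows the last.

\begin{algorithm}[H]
\caption{Extending a feasible deletion $P$ with cap $t$}
\label{alg:extend}
\begin{enumerate}
\item Set $L=P$.
\item Find $U\supsetneq L$ maximizing $\rho(L,U)$. If $U$ is feasible, set
$L=U$ and repeat this step.
\item Order $V$ so that, for every $s$, each component of $G_{<s}-U$ is
consecutive.
\item For each cyclic interval $X$, let
$R_X=L\cup\{e\in U:e\text{ has an end in }X\}$. Among the feasible sets
$R_X$, output one maximizing $F_t$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
We analyze Algorithm~\ref{alg:extend}. The set $L$ grows and stays
feasible, while $E$ is infeasible, so Step~2 is well defined and runs at
most $|E|$ times. Let $L$ and $U$ be its final sets, and put
\[
\lambda=\rho(L,U),\qquad D=B-c(L).
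\]
Then $0\le D<c(U\setminus L)$.

\paragraph{The greedy loop.}
Suppose Step~2 produces $L_0\subsetneq L_1\subsetneq L_2$ in succession.
The density $\rho(L_0,L_2)$ is an average of $\rho(L_0,L_1)$ and
$\rho(L_1,L_2)$ with positive weights, and it is at most $\rho(L_0,L_1)$
by the choice of $L_1$. So the densities of successive steps never
increase, and all of them are at least $\lambda$. Hence
\[
F_t(P)\le F_t(L)-\lambda\bigl(c(L)-c(P)\bigr).
\]
No set has density greater than $\lambda$ over $L$. Every feasible
$Q\supseteq P$ therefore satisfies
\[
F_t(Q)\le F_t(L\cup Q)\le F_t(L)+\lambda\,c(Q\setminus L)
\le F_t(L)+\lambda\bigl(B-c(P)\bigr).
\]
Averaging the two inequalities gives
\begin{equation}
\label{eq:greedy}
\frac{F_t(P)+F_t(Q)}2\le F_t(L)+\frac{\lambda D}{2}.
\end{equation}

\paragraph{A random arc.}
Let $d(v)$ be the cost of the edges of $U\setminus L$ at $v$, and write
$d(A)=\sum_{v\in A}d(v)$. Take a circle of circumference
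$\ell=d(V)=2c(U\setminus L)>D$. Following the order of Step~3, give the
vertices consecutive closed arcs, with length $d(v)$ for vertex $v$.
Choose a closed arc $J$ of length $D$ uniformly at random, and let $X$ be
the set of vertices whose arcs are contained in $J$. Then $X$ is a cyclic
interval, and $R_X$ is feasible because $c(R_X\setminus L)\le d(X)\le D$.

Fix $s$. Each component of $G_{<s}-L$ is a union of components of
$G_{<s}-U$; call one of them its representative. Let $\mathcal A$ be the
family of the remaining components of $G_{<s}-U$, so that
$|\mathcal A|=\kappa_s(U)-\kappa_s(L)$. Since $L\subseteq R_X\subseteq U$,
the representatives lie in $\kappa_s(L)$ different components of
$G_{<s}-R_X$. Every $A\in\mathcal A$ with $A\subseteq X$ is a further
component: it is connected because $R_X\subseteq U$, and all edges of
$\delta_s(A)$ lie in $U$ and have an end in $X$.

The vertices of $A$ occupy a single arc of length $d(A)$, so
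$\Pr[A\subseteq X]\ge(D-d(A))/\ell$. The sets in $\mathcal A$ are
disjoint, so their lengths add up to at most $\ell$. It follows that
\[
\mathbb E[\kappa_s(R_X)]-\kappa_s(L)
\ge\sum_{A\in\mathcal A}\frac{D-d(A)}{\ell}
\ge\frac D\ell\bigl(\kappa_s(U)-\kappa_s(L)\bigr)-1.
\]
Integrating over $0\le s\le t$ yields
\[
\mathbb E[F_t(R_X)]
\ge F_t(L)+\frac D\ell\bigl(F_t(U)-F_t(L)\bigr)-t
=F_t(L)+\frac{\lambda D}2-t.
\]
Step~4 examines every possible outcome $R_X$, so its output does at least
this well. Together with~\eqref{eq:greedy}, this is the required bound.

\paragraph{Running time.}
In each round of Step~2, some set has density greater than a given
rational $\mu$ exactly when the submodular function
$S\mapsto\mu c(S)-F_t(L\cup S)+F_t(L)$ on subsets of $E\setminus L$ has a
negative minimum. A minimizer $S$ then supplies such a set $L\cup S$.
Densities are fractions in $[0,nt]$ with denominators at most $c(E)$, so
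distinct densities differ by at least $c(E)^{-2}$. Bisect on
$\mu\in[-1,nt]$ until the interval is shorter than this gap. The set
supplied at its lower end has maximum density, and it is found with
polynomially many minimizations.

For Step~3, run Kruskal's algorithm on $G-U$ with a list of vertices for
each current component. Concatenate two lists whenever their components
merge, and concatenate all remaining lists at the end. Every component of
$G_{<s}-U$ is one of the lists at some moment and stays consecutive
afterwards. Finally, Step~4 evaluates $O(n^2)$ sets.
\end{proof}

\section{Conclusion}

Two guessed cuts, a greedy loop, and one cyclic interval suffice for a
$(2+\epsilon)$-approximation of MST interdiction. Randomness appears only
in the analysis, and $\epsilon$ affects only the length of the cut lists.
The proof gives the factor $2$ whenever the MST left by some optimal
deletion has two edges heavier than $\OPT/k$. It does not settle the
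questions raised in~\cite{LWWY26} of attaining the factor $2$ on all
instances, or the factor $2+\epsilon$ with an exponent of $N$ that is
independent of $\epsilon$.

\begin{thebibliography}{99}

\bibitem{FS99}
G.~N. Frederickson and R.~Solis-Oba.
Increasing the weight of minimum spanning trees.
\emph{Journal of Algorithms}, 33(2):244--266, 1999.

\bibitem{GHLL20}
A.~Gupta, D.~G. Harris, E.~Lee, and J.~Li.
Optimal bounds for the $k$-cut problem.
arXiv:2005.08301, 2020.

\bibitem{HM85}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image
processing and VLSI.
\emph{Journal of the ACM}, 32(1):130--136, 1985.

\bibitem{IFF01}
S.~Iwata, L.~Fleischer, and S.~Fujishige.
A combinatorial strongly polynomial algorithm for minimizing submodular
functions.
\emph{Journal of the ACM}, 48(4):761--777, 2001.

\bibitem{KS96}
D.~R. Karger and C.~Stein.
A new approach to the minimum cut problem.
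\emph{Journal of the ACM}, 43(4):601--640, 1996.

\bibitem{LC93}
K.-C. Lin and M.-S. Chern.
The most vital edges in the minimum spanning tree problem.
\emph{Information Processing Letters}, 45(1):25--31, 1993.

\bibitem{LS17}
A.~Linhares and C.~Swamy.
Improved algorithms for MST and metric-TSP interdiction.
In \emph{Proc.\ ICALP}, pages 32:1--32:14, 2017.
Full version: arXiv:1706.00034.

\bibitem{LWWY26}
J.~Luo, C.~Wang, C.~Wang, and W.~Yu.
Two $(2+\epsilon)$-approximation algorithms for minimum spanning tree
interdiction.
arXiv:2611.24526, 2026.

\bibitem{Sch00}
A.~Schrijver.
A combinatorial algorithm minimizing submodular functions in strongly
polynomial time.
\emph{Journal of Combinatorial Theory, Series B}, 80(2):346--355, 2000.

\bibitem{VY92}
V.~V. Vazirani and M.~Yannakakis.
Suboptimal cuts: Their enumeration, weight and number.
In \emph{Proc.\ ICALP}, pages 366--377, 1992.

\bibitem{Zen15}
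R.~Zenklusen.
An $O(1)$-approximation for minimum spanning tree interdiction.
In \emph{Proc.\ FOCS}, 2015. arXiv:1508.01448.

\end{thebibliography}

\end{document}
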